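# Correlation-Propagation Relations for Moving Detectors: Horizons, Closed Light Rays and Rigidity

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when the vacuum correlations between two moving detectors can be reconstructed from the propagation kernel which connects them. For a massless scalar field in 1+1 or 3+1 dimensions we give a necessary and sufficient condition for such a correlation-propagation relation, for trajectories with or without event horizons, and we construct the kernel. For a uniformly accelerated detector the condition is that light rays bouncing between detector and probe close on the second branch of the hyperbola. The one relation across a horizon found by Raval, Hu and Anglin is then the first member of an infinite discrete family. We also classify the relations whose kernel is independent of the probe. For these massless fields they exist only for inertial and uniformly accelerated motion, and they stop at the horizon. For a scalar field with any mass spectrum, in any dimension, a trajectory with asymptotic mean speed below that of light has such a relation only if it is inertial.

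## 1 Introduction

Unruh's finding that a uniformly accelerated detector responds thermally to the Minkowski vacuum [1] raised the question of what the detector does to the field in return. Raine, Sciama and Grove [2] found a cancellation which removes the expected radiation in 1+1 dimensions. Unruh [3] and Massar, Parentani and Brout [4] identified the correlations that survive it.

Raval, Hu and Anglin [5] (RHA henceforth) placed these results in a stochastic theory of $N$ detectors. They traced the cancellation to a *correlation-propagation relation* (CPR), which extends the fluctuation-dissipation relation to a pair of trajectories. For trajectories without horizons they derived separate CPRs for the left-moving and right-moving parts of the field. When horizons are present these miss part of the correlations. RHA recovered the full correlation in one case, that of a uniformly accelerated detector and a probe at rest at the apex of its wedge. They reported that they could not establish such a relation more generally.

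Hsiang, Hu and Lin [6] later showed that CPRs also emerge for the internal degrees of freedom after relaxation. With Yamamoto they extended this to 3+1 dimensions [7]. Both papers treat accelerated detectors in a common Rindler wedge, where the field is stationary and no detector crosses the horizon of another. For general motion, Appendix B of [6] restates the horizon-free result of RHA. The correlations behind the horizon have been traced to entanglement with the opposite wedge [8]. To our knowledge no criterion for the existence of a CPR has been given.

This paper has four aims:

1. to give such a criterion for an arbitrary pair of trajectories, which settles the question left by RHA;
2. to solve it for a uniformly accelerated detector, and in closed form for inertial probes;
3. to prove the converse of the field relations in [6, 7];
4. to decide whether a probe-independent CPR for general horizon-free motion survives in higher dimensions and for massive or interacting fields.

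Some of our tools are classical. The reduction of a wave problem to iterated light rays goes back to John [9] and Moore [10]. The invariant measure of Section 4.2 is the device of Jacobi's proof of Poncelet's closure theorem [11], whose connection with the vibrating string is discussed in [12]. The Schwarzian derivative enters Section 5.1 as it does for moving mirrors [13]. A different rigidity statement, that geometric modular flows are conformal, is due to Sorce [14].

Section 2 writes the CPR as a functional equation, and Section 3 solves it. Section 4 treats the uniformly accelerated detector and probe. Section 5 concerns probe-independent kernels, and Section 6 contains a summary. The proof for general fields is in the Appendix.

## 2 Correlation and propagation kernels

We set $\hbar=c=1$, use signature $(-,+,\dots,+)$, and write $d$ for the spacetime dimension. The vacuum two-point function is $Z=\nu+i\mu$.

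The detector follows $z(\tau)$, with $\tau$ in an open interval $I$. The probe follows a second curve, whose points we call $y$. Both curves are smooth, timelike and future-directed. In the Langevin equations of [5], $\nu(z(\tau),y)$ correlates the stochastic forces on the two, and $\mu(z(\tau),y)$ carries signals between them. We omit their common factor of coupling constants.

### 2.1 Massless field in 1+1 dimensions

Let $u=t-x$ and $v=t+x$. The kernels of [5] are

$$
\begin{aligned}
\nu(z(\tau),y)&=-\frac1{4\pi}\ln\big|(u(\tau)-u_y)(v(\tau)-v_y)\big|+\text{const},\\
\gamma(s,y)&\equiv-\partial_s\mu(z(s),y)=\tfrac14\big[\dot v(s)\,\delta(v(s)-v_y)+\dot u(s)\,\delta(u(s)-u_y)\big].
\end{aligned}\tag{2.1}
$$

The constant is infrared divergent, so we differentiate once and define a CPR by

$$
\partial_\tau\nu(z(\tau),y)=\int_I ds\,K(\tau,s)\,\gamma(s,y).\tag{2.2}
$$

This is the $\tau$-derivative of the form sought by RHA, their Eq. (5.25). Their separate left-moving and right-moving relations cannot be continued across a horizon, since one part of $\gamma$ vanishes there and the corresponding part of $\nu$ does not.

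### 2.2 Massless field in 3+1 dimensions

Here we assume that the two trajectories do not meet. With $Q_y(\tau)=(z(\tau)-y)^2$,

$$
\nu=\frac1{4\pi^2Q_y(\tau)},\qquad \mu=-\frac1{4\pi}\,\mathrm{sgn}\big(t(\tau)-t_y\big)\,\delta\big(Q_y(\tau)\big),\tag{2.3}
$$

and a CPR is a relation

$$
\nu(z(\tau),y)=\int_I ds\,K(\tau,s)\,\mu(z(s),y).\tag{2.4}
$$

### 2.3 A common form

The light cone of $y$ meets the detector trajectory in at most two points, which we call the *contacts* $\sigma_-(y)$ and $\sigma_+(y)$.

- For $d=2$ they are defined by $v(\sigma_-)=v_y$ and $u(\sigma_+)=u_y$.
- For $d=4$ they are the retarded and advanced points.

Each $\sigma_\pm$ is defined on an open interval $\mathcal I_\pm$ of the probe trajectory, possibly empty. It is smooth there and has positive derivative, because both curves are timelike. A contact is lost when the probe crosses a horizon of the detector.

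Integrating over the delta functions turns both (2.2) and (2.4) into

$$
F(\tau,y)=\sum_{s=\sigma_\pm(y)}\frac{\kappa(\tau,s)}{J(s,y)},\tag{2.5}
$$

where only the contacts that exist are summed, and

$$
\begin{aligned}
d=2:&\quad F=\frac{\dot v(\tau)}{v(\tau)-v_y}+\frac{\dot u(\tau)}{u(\tau)-u_y},&& J=1,&&\kappa=-\pi K,\\
d=4:&\quad F=\frac1{Q_y(\tau)},&& J=Q_y'(s),&&\kappa=\pi K.
\end{aligned}\tag{2.6}
$$

We say that the pair *admits a CPR* if some measurable $\kappa$ satisfies (2.5) for almost all $\tau$ and almost all probe points $y$. As in the example of RHA, $\kappa$ may depend on both trajectories. Section 5 removes this freedom.

## 3 Arbitrary trajectories: chains of light rays

### 3.1 The criterion

Link each probe point to its contacts. The maps $\sigma_\pm$ are injective, so every point on either trajectory has at most two links. The two trajectories therefore decompose into disjoint *chains*

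$$
\dots,\ y_{j-1},\ s_j,\ y_j,\ s_{j+1},\ \dots,\qquad s_j=\sigma_+(y_{j-1})=\sigma_-(y_j).\tag{3.1}
$$

A chain is the path of a light ray bouncing between the trajectories. Since $\sigma_-^{-1}\sigma_+$ is increasing, the $y_j$ form a strictly monotone sequence. The only exception is a fixed point of this map, which is a point where the trajectories meet.

We call a finite chain $y_0,s_1,y_1,\dots,s_n,y_n$, with $n\ge0$, *blind* if $y_0$ lies outside the closure of $\mathcal I_-$ and $y_n$ lies outside the closure of $\mathcal I_+$. Such a ray starts and finishes on the probe, behind a horizon at each end. We give its probe points the weights

$$
c_0=1,\qquad c_j=-c_{j-1}\,\frac{J(s_j,y_j)}{J(s_j,y_{j-1})}.\tag{3.2}
$$

For $d=2$ these are $c_j=(-1)^j$.

**Result 1.** *The pair admits a CPR if and only if, for every blind chain,*

$$
\sum_{j=0}^n c_j\,F(\tau,y_j)=0\qquad\text{for all }\tau\ne s_1,\dots,s_n.\tag{3.3}
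$$

*For $d=2$ the kernel can be chosen as the fluctuation-dissipation kernel $\kappa_0(\tau,s)=\frac12F(\tau,z(s))$ plus a function which is smooth in $\tau$ and bounded in $s$.*

Consider necessity first. A small displacement of $y_0$ gives another blind chain with the same $n$, and each $y_j$ is a local diffeomorphism of $y_0$. Hence, for almost all $(\tau,y_0)$, Eq. (2.5) holds at all the $y_j$ together. Multiply these equations by $c_j$ and add. Each $\kappa(\tau,s_j)$ occurs twice and cancels by (3.2). This gives (3.3) almost everywhere, and continuity gives it everywhere.

For sufficiency we first remove the light-cone poles. Take $\kappa_0$ as above for $d=2$, and $\kappa_0=1/(\tau-s)$ for $d=4$. The function

$$
r(\tau,y)=F(\tau,y)-\sum_{s=\sigma_\pm(y)}\frac{\kappa_0(\tau,s)}{J(s,y)}\tag{3.4}
$$

is smooth in $\tau$, since the residues cancel. It obeys (3.3) whenever $F$ does. With $\kappa=\kappa_0+\kappa_1$ we must solve $\sum\kappa_1/J=r$, and different chains involve different unknowns.

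Where the trajectories meet, $r=0$ and we put $\kappa_1=0$. At most four chains pass through an end point of $\mathcal I_\pm$. They contain countably many points and can be ignored. Every other chain is of one of three kinds.

1. *One end is a probe point.* The equation at that end has one unknown, and each further equation introduces one more. We solve them in succession.
2. *Both ends are probe points.* The chain is blind. We solve the equations at $y_0,\dots,y_{n-1}$ in succession. The one at $y_n$ then holds, because the weighted sum of both sides vanishes and $c_n\neq0$.
3. *No end is a probe point.* We put $\kappa_1=0$ at one detector point and solve outward in both directions.

In the third case the starting point can be chosen measurably. If the chain has several detector points, enumerate the rationals and take the first one that lies in a half-open gap between consecutive detector points. Start from the lower end of that gap.

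Every value of $\kappa_1$ is now a finite linear combination of values of $r$. Thus $\kappa_1$ is measurable in $s$ and smooth in $\tau$.

It remains to prove boundedness for $d=2$. There $r$ is the sum of

$$
\frac{\dot v(\tau)}{v(\tau)-v_y}-\kappa_0(\tau,\sigma_-(y))
$$

and the analogous expression in $u$ and $\sigma_+$, with $\kappa_0$ omitted where the contact is absent. This expression is smooth across $v_y=v(\tau)$. Away from that point it is piecewise a sum of bounded monotone functions. Hence $r(\tau,\cdot)$ has bounded variation along the whole probe trajectory. Up to a sign, $\kappa_1$ is an alternating sum of $r$ along a monotone sequence. It is therefore bounded by the supremum of $|r|$ plus the variation of $r$. This completes the proof.

The criterion has a direct meaning. By (3.2), the probe observable $\sum_jc_j\phi(y_j)$ commutes with the force on the detector at all times. It can neither send a signal to the detector nor receive one. A CPR exists exactly when all observables of this kind are also uncorrelated with that force.

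### 3.2 One horizon and two horizons

If $\mathcal I_-$ or $\mathcal I_+$ is the whole probe trajectory, there are no blind chains. So *an inextendible detector trajectory with no horizon, or with only a future or only a past horizon, admits a CPR with every probe.* For $d=4$ the probe must, as always, not meet it.

Two horizons are very different. Take $d=2$, with $u$ ranging over $(-\infty,0)$ and $v$ over $(0,\infty)$ along the detector. Let the probe be free of horizons and not meet the detector.

A chain which starts at $v_{y_0}<0$ must reach $u\geq0$ in finitely many steps. Otherwise the $y_j$ would increase to a limit, which would be a point of both trajectories. Blind chains therefore exist. Integrating (3.3) gives

$$
\prod_{j=0}^n\big[(v(\tau)-v_{y_j})(u(\tau)-u_{y_j})\big]^{(-1)^j}=\text{const}.\tag{3.5}
$$

The $y_j$ are distinct, so this is a nontrivial algebraic equation for the detector trajectory. *If that trajectory is not an algebraic curve, it admits a CPR with no such probe.*

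## 4 Uniformly accelerated detector and probe: closure of light rays

### 4.1 Arbitrary probes

Choose units in which the acceleration is $a=1$. The detector has $(t,x)=(\sinh\tau,\cosh\tau)$ and zero transverse coordinates. The *mirror branch* is $(t,x)=(\sinh\tau,-\cosh\tau)$. We label the points of both branches by $w=v$, so that $w=e^\tau$ on the detector and $w=-e^{-\tau}$ on the mirror branch.

The squared interval from $y$ to the point $w$ is $q_y(w)/w$, where

$$
q_y(w)=u_yw^2+(1-u_yv_y+y_\perp^2)\,w-v_y.\tag{4.1}
$$

Its discriminant is $\Delta_y^2=(1+u_yv_y-y_\perp^2)^2+4y_\perp^2$, which is positive off the two branches. We take $\Delta_y>0$ and name the roots $w_\pm(y)$ as follows.

- For $d=2$, $w_-=v_y$ and $w_+=-1/u_y$.
- For $d=4$, $q_y'(w_\mp)=\pm\Delta_y$.

A positive root is the contact $e^{\sigma_\pm(y)}$. A negative root is a point of the mirror branch which is null separated from $y$. The root $w_-$ is positive when $v_y>0$, and $w_+$ is positive when $u_y<0$.

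Define

$$
g(\tau,w)=\frac12\,\frac{e^\tau+w}{e^\tau-w},\qquad \epsilon=\begin{cases}-1,&d=2,\\+1,&d=4.\end{cases}
$$

Partial fractions give $F=g(\tau,w_-)+g(\tau,w_+)$ for $d=2$. For $d=4$ they give $F=[g(\tau,w_-)-g(\tau,w_+)]/\Delta_y$, with $J(\sigma_\mp,y)=\pm\Delta_y$. In both dimensions (2.5) becomes

$$
\theta(v_y)\,\kappa(\tau,\sigma_-)-\epsilon\,\theta(-u_y)\,\kappa(\tau,\sigma_+)=g(\tau,w_-)-\epsilon\,g(\tau,w_+).\tag{4.2}
$$

A blind chain with $n=0$ is a probe point in the left wedge. It violates (3.3), because $F$ does not vanish identically there.

For $n\ge1$, write $w_j=w_-(y_j)$ and $w_{j+1}=w_+(y_j)$. The roots $w_1,\dots,w_n$ are positive, while $w_0$ and $w_{n+1}$ are negative. The sum (3.3) telescopes to a nonzero multiple of

$$
g(\tau,w_0)-\epsilon^{\,n+1}g(\tau,w_{n+1}).\tag{4.3}
$$

If this vanishes for all $\tau$, the limit $\tau\to\infty$ gives $\epsilon^{n+1}=1$, and then $w_0=w_{n+1}$. The converse is immediate. Result 1 therefore yields the following.

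**Result 2.** *A uniformly accelerated detector and a probe admit a CPR if and only if every blind chain closes on the mirror branch, meaning that $n\geq1$ and $w_0=w_{n+1}$, and, for $d=2$, every blind chain also has $n$ odd.*

On a closed chain the kernel is unique. Writing $w_0=-e^{-\bar s}$, it is $g(\tau,w_j)-\epsilon^jg(\tau,w_0)$, that is,

$$
\kappa(\tau,s_j)=\frac12\coth\frac{\tau-s_j}{2}-\frac{\epsilon^{\,j}}{2}\tanh\frac{\tau+\bar s}{2}.\tag{4.4}
$$

Substitution in (4.2) verifies this, since $g(\tau,w_j)-\epsilon^jg(\tau,w_0)$ vanishes for $j=0$ and $j=n+1$. The first term of (4.4) is the thermal kernel at the Unruh temperature. The second is a single image term, located where the ray closes.

### 4.2 Inertial probes

A boost along $x$ preserves the hyperbola and brings any inertial probe to constant $x=x_0$. The probe may still move transversely. We assume at first that it does not meet the detector.

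Let $D(s)$ and $\bar D(s)$ be the distances of the two branches from the probe, measured in the rest frame of the probe. They have the form

$$
D^2=(\cosh s-x_0)^2+h(s),\qquad \bar D^2=(\cosh s+x_0)^2+h(s),
$$

with a common transverse term $h\ge0$. Put

$$
\ell=\int_{-\infty}^\infty\frac{ds}{D(s)},\qquad\bar\ell=\int_{-\infty}^\infty\frac{ds}{\bar D(s)}.\tag{4.5}
$$

**Result 3.** *An inertial probe which does not meet the detector admits a CPR if and only if $\ell/\bar\ell$ is a positive integer for $d=4$, or an odd positive integer for $d=2$.*

If $x_0<0$, the probe passes through the left wedge and there is no CPR. In this case $\ell<\bar\ell$, in agreement with the statement.

Let $x_0\ge0$, so that the probe meets neither branch. The two conventions for $w_\pm$ then agree for $d=2$, since $q_y'(v_y)=1+t^2-x_0^2>0$.

Regard $w$ as a point of the projective line, and introduce on it the coordinate $\xi$ with $d\xi=ds/D$ on the detector and $d\xi=ds/\bar D$ on the mirror branch. This is a circle of length $\ell+\bar\ell$. We place the mirror branch at $-\bar\ell<\xi<0$ and the detector at $0<\xi<\ell$.

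Let $\tau'$ be the proper time of the probe. At a null separated pair of points, the squared interval has derivative of modulus $\Delta_y$ with respect to $s$. Its derivative with respect to $\tau'$ has modulus $2D$ or $2\bar D$, according to the branch. Both roots advance with $\tau'$, so

$$
d\xi(w_-)=d\xi(w_+)=\frac{2\,d\tau'}{\Delta_y}.\tag{4.6}
$$

Hence $\xi(w_+)-\xi(w_-)$ is constant. As $\tau'\to-\infty$, Eq. (4.1) gives $w_-\to-\infty$ and $w_+\to0^+$. The constant is therefore $\bar\ell$, and each bounce rotates the circle by $\bar\ell$.

Every $\xi_0\in(-\bar\ell,0)$ starts a chain $\xi_j=\xi_0+j\bar\ell$. It ends at the first value $\xi_{n+1}\geq\ell$, and it is blind unless equality holds. It closes if and only if $(n+1)\bar\ell=\ell+\bar\ell$, that is, $\ell=n\bar\ell$. If this equation holds for some $n$, all these chains close with that same $n$. Result 3 now follows from Result 2.

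For a probe in the plane of the motion, put $x_0=\cos\theta$. Then $\ell=2(\pi-\theta)/\sin\theta$ and $\bar\ell=2\theta/\sin\theta$, so closure requires $\theta=\pi/(n+1)$.

For $d=2$ we can also include $x_0\ge1$, where the trajectories meet. A chain then obeys $w_{j+1}=1/(2x_0-w_j)$. If it starts at $w_0<0$, it stays below the smaller fixed point of this map and never reaches $u_y=w-2x_0\geq 0$. There are no blind chains, so a CPR exists.

Restoring $a$, the complete lists for inertial probes in the plane are

$$
\begin{aligned}
d=2:&\quad ax_0=\cos\frac{\pi}{2N},\quad N=1,2,\dots,\qquad\text{or}\quad ax_0\ge1,\\
d=4:&\quad ax_0=\cos\frac{\pi}{N},\quad N=2,3,\dots\qquad(\text{for }ax_0<1).
\end{aligned}\tag{4.7}
$$

The example of RHA is $d=2$, $N=1$. In that case $\bar s=s$, and $K=-\kappa/\pi$ from (4.4) is the $\tau$-derivative of their Eq. (5.24). A small displacement of their probe, in either direction, destroys the relation.

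## 5 Probe-independent relations

The kernel of a fluctuation-dissipation relation belongs to the detector alone. We now ask when one kernel can serve all probes.

### 5.1 Massless fields

Let $\mathcal O$ be the set of spacetime points off the trajectory which have both contacts. For the full hyperbola this is the Rindler wedge with the trajectory removed.

**Result 4.** *Let $d=2$ or $4$. A single $\kappa$ satisfies (2.5) for almost all $(\tau,y)\in I\times\mathcal O$ if and only if the trajectory is inertial or uniformly accelerated. For no trajectory does a single $\kappa$ work on an open set of points with fewer than two contacts.*

Sufficiency is the known direction [5–7]. For uniform acceleration, (4.2) is solved in $\mathcal O$ by $\kappa=\frac12\coth\frac{\tau-s}2$. For inertial motion, partial fractions give $\kappa=1/(\tau-s)$. For necessity we take $\tau$ to be proper time.

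For $d=2$, the contacts $s=\sigma_-$ and $s'=\sigma_+$ are independent coordinates on $\mathcal O$. Equation (2.5) reads

$$
\frac{\dot v(\tau)}{v(\tau)-v(s)}-\kappa(\tau,s)=\kappa(\tau,s')-\frac{\dot u(\tau)}{u(\tau)-u(s')}.
$$

Both sides must depend on $\tau$ alone. Eliminating $\kappa$, we find

$$
\partial_s\partial_\tau\ln\frac{v(\tau)-v(s)}{u(\tau)-u(s)}=0.\tag{5.1}
$$

At $s=\tau$ the left side is one sixth of the difference of the Schwarzian derivatives of $v$ and $u$. With $\dot v=e^\chi$ and $\dot u=e^{-\chi}$, this is $\ddot\chi/3$. The proper acceleration $\dot\chi$ is therefore constant.

For $d=4$, the points with given contacts $s_-<s_+$ form a sphere. In the frame where $z(s_\pm)=(\pm r,\mathbf 0)$, it consists of the points $y=(0,r\mathbf n)$ with $|\mathbf n|=1$. By Fubini's theorem we may choose $s_\pm$ so that (2.5) holds for almost all $\tau$ and $\mathbf n$.

Write $z(\tau)=(t,\mathbf x)$. The three functions

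$$
\begin{aligned}
A&=Q_y(\tau)=|\mathbf x|^2-t^2+r^2-2r\,\mathbf n\cdot\mathbf x,\\
B_\pm&=Q'_y(s_\pm)=\mp2r\,\dot t(s_\pm)-2r\,\mathbf n\cdot\dot{\mathbf x}(s_\pm)
\end{aligned}
$$

are affine in $\mathbf n$. We regard them as linear forms in $(n_0,\mathbf n)$, evaluated at $n_0=1$. Equation (2.5) says that the quadratic form

$$
B_-B_+-A\,\big[\kappa(\tau,s_-)B_++\kappa(\tau,s_+)B_-\big]\tag{5.2}
$$

vanishes on the cone $n_0^2=|\mathbf n|^2$. It is thus a multiple of $n_0^2-|\mathbf n|^2$.

The form (5.2) also vanishes on the subspace $A=B_-=0$, which has dimension at least two. A Lorentzian form has no null subspace of that dimension, so the multiple is zero. Hence $A$ divides $B_-B_+$ and is proportional to $B_-$ or to $B_+$. This means that, for one of the two signs,

$$
\mathbf x=(|\mathbf x|^2-t^2+r^2)\,\mathbf e_\pm,\qquad \mathbf e_\pm=\mp\frac{\dot{\mathbf x}(s_\pm)}{2r\,\dot t(s_\pm)}.\tag{5.3}
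$$

Since $|\mathbf e_\pm|<1/2r$, each of these loci is a straight line or a hyperbola of uniform acceleration. They are closed sets, so their union contains $z(\tau)$ for every $\tau$. On a dense open set of $\tau$ the trajectory follows one of them locally, and there it obeys $\dddot z=(\ddot z\cdot\ddot z)\,\dot z$. By continuity this equation holds throughout $I$. Its solutions are the inertial and uniformly accelerated motions.

We turn to the last assertion of Result 4. For $d=2$, $F$ depends on both $u_y$ and $v_y$, while the right side of (2.5) would depend on at most one of them.

For $d=4$, $F$ is nonzero, so one contact $s$ must be present. We would need $Q'_y(s)=\kappa(\tau,s)\,Q_y(\tau)$ on an open piece of the light cone of $z(s)$. On that cone both sides are affine in $y$, so the identity extends to the vertex $y=z(s)$. There it forces $\kappa(\tau,s)=0$, which contradicts $Q'_y(s)\neq0$.

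### 5.2 Massive and interacting fields in any dimension

The preceding argument relies on propagation along the light cone. With a mass, or in odd dimensions, the whole trajectory contributes to the integral in (2.4), and a global argument is needed.

Let $d\ge2$, and let the two-point function have the Källén–Lehmann form

$$
Z(x,y)=\int\rho(dm^2)\int\frac{d^{d-1}p}{(2\pi)^{d-1}2\omega}\,e^{-i\omega(t_x-t_y)+i\mathbf p\cdot(\mathbf x-\mathbf y)},\qquad\omega=\sqrt{\mathbf p^2+m^2},\tag{5.4}
$$

with any nonzero positive measure $\rho$. This includes free, interacting and composite scalar fields.

We parametrize the trajectory by Minkowski time, $z(s)=(s,\mathbf x(s))$ with $s\in\mathbb R$, and assume that

$$
\limsup_{|s|\to\infty}\frac{|\mathbf x(s)|}{|s|}<V<1.\tag{5.5}
$$

This covers all bounded motions and all motions with speed bounded away from 1.

We smear the probe point with real test functions $f$ whose Fourier transforms are smooth and compactly supported in $|\mathbf p|>V|p^0|$. These wave packets outrun the detector. By nonstationary phase, $\mu(z(s),f)$ then decays faster than every power of $s$. We require, for all such $f$ and all $\tau$,

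$$
\begin{aligned}
\nu(z(\tau),f)&=\int ds\,K(\tau,s)\,\mu(z(s),f),\\
\partial_\tau\nu(z(\tau),f)&=\int ds\,\partial_\tau K(\tau,s)\,\mu(z(s),f).
\end{aligned}\tag{5.6}
$$

For each $\tau$, both $K$ and $\partial_\tau K$ may be any distributions in $s$ which are locally integrable away from $s=\tau$ and grow at most polynomially. No stationarity or analyticity is assumed. Testing only against fast packets weakens the requirement, and so strengthens the conclusion.

**Result 5.** *Under (5.4) and (5.5), a kernel satisfying (5.6) exists if and only if the trajectory is inertial.*

Along an inertial trajectory every mode in (5.4) is a constant times $e^{-i\Omega s}$ with $\Omega>0$. The principal value $K=1/[\pi(\tau-s)]$ then satisfies (5.6). The converse is proved in the Appendix.

## 6 Summary and discussion

We have found the exact condition for a CPR between two trajectories in a massless field in 1+1 and 3+1 dimensions. The obstruction comes entirely from light rays which begin and end behind horizons. One horizon produces no such rays. With two horizons, a uniformly accelerated detector has a CPR when these rays close on the mirror branch, and the kernel is then thermal up to one image term. For inertial probes that do not meet the detector, closure selects the discrete values of Result 3.

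Kernels that do not refer to the probe are much rarer. For these massless fields, the inertial and Rindler relations of [5–7] are the only ones. The horizon-free relations of RHA escape this conclusion because they give the left-moving and right-moving waves separate kernels. Result 5 shows that a single kernel cannot play this role for any accelerated motion obeying (5.5), whatever the mass spectrum or dimension.

Three limits should be noted. Our statements concern the kernels of the field, and do not address the relaxation of the internal degrees of freedom studied in [6, 7]. In 3+1 dimensions, the general kernel of Result 1 is shown to be measurable, but we have not bounded it. Finally, we have not classified CPRs for massive fields on trajectories with horizons.

## Appendix: Proof of Result 5

The proof reduces the problem to a plane, shows that the projected trajectory lies on a closed complex curve, and then applies the maximum principle.

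### A.1 Reduction to a plane

Let $\psi(x)=\overline{Z(x,f)}$. The first equation of (5.6) reads

$$
\int ds\,K(\tau,s)\,\mathrm{Im}\,\psi(z(s))=-\mathrm{Re}\,\psi(z(\tau)),\tag{A.1}
$$

and the second is its $\tau$-derivative.

Fix $m^2$ in the support of $\rho$, and fix a spatial unit vector $\mathbf n$. Choose the Fourier transform of $f$ as a product of three factors:

- a fixed bump in $\mathbf p\cdot\mathbf n$;
- an approximate delta function in the transverse momentum;
- a shrinking bump about $m^2$, normalized with respect to $\rho$.

Along the trajectory the resulting packets converge with all derivatives on compact sets. They decay faster than any power, uniformly in the limit. So (A.1) and its derivative hold for smooth, compactly supported superpositions of the modes

$$
e^{i(\lambda u+\beta v/\lambda)},\qquad e^{i(\lambda v+\beta u/\lambda)},\qquad\lambda\ge\Lambda.\tag{A.2}
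$$

Here $u=t-\mathbf n\cdot\mathbf x$, $v=t+\mathbf n\cdot\mathbf x$ and $\beta=m^2/4$. The constant $\Lambda$ is large enough that these modes are faster than $V$.

Along the trajectory $\dot u,\dot v>0$, and $u$ and $v$ each cover $\mathbb R$. For large $|s|$ they are comparable to $s$, and their ratio lies between $1/M$ and $M$, where $M=2(1+V)/(1-V)$. We enlarge $\Lambda$ so that $\Lambda^2\ge2\beta M$.

### A.2 An auxiliary integral

Let $\eta(\lambda)$ be smooth, equal to 0 for $\lambda\le\Lambda$ and to 1 for $\lambda\ge2\Lambda$. For real $X\neq0$ and real $Y$, define real functions $C$ and $S$ by

$$
C(X,Y)+iS(X,Y)=\int_0^\infty\frac{d\lambda}{\lambda}\,\eta(\lambda)\,e^{i(\lambda X+\beta Y/\lambda)}.\tag{A.3}
$$

Put $R=J_0(m\sqrt{XY})$. This function is entire and symmetric in $X$ and $Y$, and it equals 1 when $XY=0$. We need three properties.

**(i)** *There are entire functions $C_0$ and $S_0$ on $\mathbb C^2$ such that*

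$$
C=-R\ln|X|+C_0,\qquad S=\tfrac\pi2R\,\mathrm{sgn}X+S_0.\tag{A.4}
$$

To see this, write $\eta(\lambda)=\int dL\,\eta'(L)\,\theta(\lambda-L)$ and expand in $Y$. For fixed $L$ the integral is

$$
\sum_{n\geq0}\frac{(i\beta Y/L)^n}{n!}\,E_{n+1}(-iLX).
$$

The exponential integrals have the expansion [15]

$$
E_{n+1}(\zeta)=\frac{(-\zeta)^n}{n!}\Big[\frac{\Gamma'(n+1)}{\Gamma(n+1)}-\ln\zeta\Big]-\sum_{j\ne n}\frac{(-\zeta)^j}{j!\,(j-n)}.
$$

The logarithmic terms sum to $-R\ln(-iLX)$. The other terms of $E_{n+1}$ are bounded by a constant times $e^{2|\zeta|}$, uniformly in $n$, so their contribution is entire. Integration over $L$ gives (A.4).

**(ii)** *For $|X|\ge1$ and $|Y|\le M|X|$, the functions $C$ and $S$ and all their derivatives are $O(|X|^{-j})$ for every $j$.*

The $\lambda$-derivative of the phase has modulus at least $|X|/2$. Repeated integration by parts gives the estimate.

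**(iii)** *Let $S_\pm=S_0\pm\frac\pi2R$. As $X\to\pm\infty$ with $|Y|\le M|X|$, we have $S_\pm(X+\alpha,Y+\alpha')=O(|X|^{-j})$ for every $j$, uniformly for complex $\alpha,\alpha'$ in bounded sets.*

For $X>0$, write $2iS$ as an integral over the whole real $\lambda$ axis. For each $L$, close the contour in the upper half-plane outside $|\lambda|=L$. This gives

$$
S_+(X,Y)=\frac12\int dL\,\eta'(L)\int_0^\pi d\vartheta\;e^{i(\lambda X+\beta Y/\lambda)},\qquad\lambda=Le^{i\vartheta}.\tag{A.5}
$$

Both sides are entire, so (A.5) holds on $\mathbb C^2$. For real $X>0$ and $|Y|\le MX$, the exponential has modulus at most 1. The $L$-derivative of its phase has modulus at least $X/2$. Absorb $\alpha$ and $\alpha'$ into the amplitude and integrate by parts in $L$. The other sign follows from $S_-(X,Y)=-S_+(-X,-Y)$.

Now define the entire function

$$
\Psi(X,Y)=S_0(X,Y)-S_0(Y,X)=S_\pm(X,Y)-S_\pm(Y,X).\tag{A.6}
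$$

By (A.4), it equals $S(X,Y)-S(Y,X)$ whenever $XY>0$. In other words, at timelike separation this superposition of fast modes coincides with an entire function.

### A.3 The trajectory lies on a complex curve

Fix $\tau$ and $\sigma\ne\tau$, and put $X=u-u(\sigma)$ and $Y=v-v(\sigma)$. Apply (A.1) to the allowed packet

$$
\psi_N=\int_0^\infty\frac{d\lambda}\lambda\,\big[\eta(\lambda)-\eta(\lambda/N)\big]\Big(e^{i(\lambda X+\beta Y/\lambda)}-e^{i(\lambda Y+\beta X/\lambda)}\Big).\tag{A.7}
$$

Along the trajectory $XY>0$ for $s\ne\sigma$, and $X/Y$ is bounded above and below.

The terms containing $\eta(\lambda/N)$ are $C+iS$ evaluated at $(NX,Y/N)$ and at $(NY,X/N)$. By (ii), they tend to zero with all derivatives away from $s=\sigma$, and they decay rapidly in $s$ uniformly in $N$. By (i) and (ii), their imaginary parts stay bounded near $s=\sigma$, where $K$ is integrable. We may therefore let $N\to\infty$. With $X$ and $Y$ on the right evaluated at $s=\tau$, we obtain

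$$
\int ds\,K(\tau,s)\,\Psi\big(u(s)-u(\sigma),\,v(s)-v(\sigma)\big)=R\ln\frac XY-C_0(X,Y)+C_0(Y,X).\tag{A.8}
$$

Replace $(u(\sigma),v(\sigma))$ on the left by a point $\zeta=(\zeta_1,\zeta_2)\in\mathbb C^2$. By (iii) and (A.6) the integral converges locally uniformly, so it is an entire function of $\zeta$. The same argument applies to $\partial_\tau K$.

From now on let $X=u(\tau)-\zeta_1$ and $Y=v(\tau)-\zeta_2$. Let $\mathcal C$ be the real curve $\{(u(\sigma),v(\sigma))\}$. We have shown that there are entire functions $E$ and $E'$ of $\zeta$ such that, on $\mathcal C$ with $\sigma\ne\tau$,

$$
R\ln\frac XY=E,\qquad \Big(\frac{\dot u}X-\frac{\dot v}Y\Big)R+\dot R\,\ln\frac XY=E'.\tag{A.9}
$$

Dots denote $\tau$-derivatives at fixed $\zeta$. Eliminating the logarithm, we find that the entire function

$$
G_\tau(\zeta)=(\dot u\,Y-\dot v\,X)\,R^2+XY\,(\dot R\,E-R\,E')\tag{A.10}
$$

vanishes on $\mathcal C$.

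Let $\mathcal X$ be the common zero set of all the $G_\tau$. Any intersection of analytic sets is analytic [16], so $\mathcal X$ is a closed analytic subset of $\mathbb C^2$. It contains $\mathcal C$ and has dimension at most one. Two further properties follow from (A.10).

First, $G_\tau=\dot uY$ when $X=0$, and $G_\tau=-\dot vX$ when $Y=0$. Since $u(\tau)$ and $v(\tau)$ each take every real value, *a point of $\mathcal X$ with either coordinate real lies on $\mathcal C$.*

Second, $\partial G_\tau/\partial\zeta_2=-\dot u\ne0$ at $(u(\tau),v(\tau))$. Near this point the zero set of $G_\tau$ is a holomorphic graph $\zeta_2=P(\zeta_1)$ which extends $\mathcal C$. Every other $G_{\tau'}$ vanishes on this graph by the identity theorem, so locally the graph is $\mathcal X$. Since $P$ is real on the real axis and $P'=\dot v/\dot u>0$, the half of the graph with $\mathrm{Im}\,\zeta_1>0$ also has $\mathrm{Im}\,\zeta_2>0$.

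### A.4 The curve is a straight line

Let $\mathcal X_+$ be the one-dimensional part of $\mathcal X$ in the region $\mathrm{Im}\,\zeta_1>0$, $\mathrm{Im}\,\zeta_2>0$. By the two properties above, it is nonempty and its finite boundary is $\mathcal C$. Fix $\tau$, and consider the pluriharmonic functions

$$
H=\arg\big(\zeta_1-u(\tau)\big)-\arg\big(\zeta_2-v(\tau)\big),\qquad B=\ln|\zeta_1+i|+\ln|\zeta_2+i|,
$$

with both arguments in $(0,\pi)$.

The function $H$ is bounded on $\mathcal X_+$ and tends to zero at every point of $\mathcal C$. At points with $\sigma\neq\tau$, both arguments tend to 0 or both tend to $\pi$. At $\sigma=\tau$ the claim follows from $P'>0$. The function $B$ is nonnegative and tends to $+\infty$ at infinity.

Suppose that $\pm H-\varepsilon B$ is positive somewhere on $\mathcal X_+$, for some $\varepsilon>0$. It then attains its maximum on a compact subset of $\mathcal X_+$. By the maximum principle on analytic curves, this subset is open in $\mathcal X_+$. It would thus be a compact analytic curve in $\mathbb C^2$, which is impossible [16]. Letting $\varepsilon\to0$, we conclude that $H=0$ on $\mathcal X_+$.

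The holomorphic function

$$
\frac{P(\zeta_1)-v(\tau)}{\zeta_1-u(\tau)}
$$

is therefore real on an open set, and so it is constant. Thus $v$ is an affine function of $u$ near every $\tau$, and hence along the whole trajectory. It follows that $\mathbf n\cdot\mathbf x(s)$ is affine in $s$. Since $\mathbf n$ was arbitrary, the trajectory is inertial.
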